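\documentclass[pra,10pt,twocolumn,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vs}{\vec{s}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vsig}{\vec{\sigma}}

\begin{document}

\title{Optimal maximum confidence measurement for qubit states and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximum-confidence measurement (MCM) makes each guess about a quantum state as reliable as possible, at the cost of inconclusive outcomes. For qubits, the directions of its elements follow from a known construction on the Bloch sphere. The weights that minimise the inconclusive rate, however, have been found explicitly only for two states and for special ensembles. In this work, we find the optimal MCM in closed form for every qubit ensemble, with any number of pure or mixed states and any priors. The solution is geometric, and is fixed by a single point outside the Bloch sphere. We then determine the worst case in every dimension $d$. If the average state has least eigenvalue $\lambda_1$, an explicit MCM is conclusive with probability at least $d\lambda_1/(d-1)$, or $d\lambda_1/r$ for states of rank at most $r<d$. These bounds are optimal for every average state. We extend them to measurements that attain a prescribed fraction of each maximum confidence. It follows that, at every such fraction, two equiprobable pure states form the hardest qubit ensemble with a given average state.
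\end{abstract}

\maketitle

\section{Introduction}

A measurement on a single quantum system cannot always reveal which of several non-orthogonal states was prepared. An observer must accept wrong guesses, rounds in which no guess is made, or both. The balance between these two kinds of failure underlies many tasks in quantum communication and cryptography, see the reviews in Refs.~\cite{barnett2009,bae2015}.

Minimum-error discrimination (MED) \cite{helstrom} and unambiguous state discrimination (USD) \cite{idp} each exclude one kind of failure. Since USD is impossible for most ensembles, Croke \textit{et al.}~\cite{croke2006} introduced the maximum-confidence measurement (MCM), in which every conclusive outcome is as likely to be correct as quantum theory allows. MCMs have since been applied to certification \cite{flatt2022} and to sequential discrimination \cite{lee2024}. Finding one involves two steps. The first fixes the directions of the conclusive elements, and is an eigenvalue problem for each state separately. The second chooses their weights so that the inconclusive rate takes its least value $Q$. This step couples all the states.

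For qubits, Lee \textit{et al.}~\cite{lee2022} solved the first step by a construction on the Bloch sphere, see also Ref.~\cite{kenbaev2022}. They formulated the second as a constrained optimization problem and solved it in examples. Herzog had solved the case of two qubit states \cite{herzog2009} and derived optimality conditions for general ensembles \cite{herzog2012}. Explicit solutions are also known for equiprobable symmetric states \cite{jimenez2011,herzog2012}, most recently for pure states generated by any finite group \cite{honeycutt2026}. The related problem of discrimination at a fixed inconclusive rate is treated in Refs.~\cite{bagan2012,herzog2015}. To our knowledge, there has been no closed form for $Q$ even for three general qubit states, and no sharp bound on $Q$ for general mixed states.

In this work, we give both. Theorem~1 finds the optimal MCM for every qubit ensemble, as a geometric construction and in closed form. It completes the method of Ref.~\cite{lee2022}, and is a counterpart of the geometric solutions of qubit MED \cite{deconinck2010,bae2013}. Theorem~2 shows that, in any dimension $d$,
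\begin{equation}
\sup Q = 1-\frac{d}{d-1}\,\lambda_{\min}(\rho),
\end{equation}
where the supremum is over all ensembles with a given full-rank average state $\rho$. It also finds the supremum for states of bounded rank. Theorem~3 bounds the inconclusive rate when only a fraction of each maximum confidence is required. This bound is exact for qubits at every fraction, and in higher dimensions in an explicit range.

We proceed as follows. Sec.~\ref{sec:two} recalls the case of two pure states, and Sec.~\ref{sec:mcm} sets out the general problem. In Sec.~\ref{sec:qubit}, we solve it for qubits. In Sec.~\ref{sec:qudit}, we derive the bounds in arbitrary dimension. Sec.~\ref{sec:examples} treats several ensembles without symmetry, and Sec.~\ref{sec:con} contains our conclusions.

\section{Inconclusive outcomes for two pure states}
\label{sec:two}

Consider two equiprobable pure states with overlap $|\langle\psi_0|\psi_1\rangle|$. This overlap equals the length $|\vn|$ of their average Bloch vector. The least inconclusive rate in USD is therefore $Q=|\vn|$ \cite{idp}, the distance from the centre of the Bloch sphere to the chord joining the states \cite{jafarizadeh2008}.

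Suppose instead that each guess need only be correct with probability $\alpha>1/2$. The optimal measurement \cite{chefles1998,hayashi2008} then has the inconclusive rate
\begin{equation}
\max\left\{0,\ \frac{|\vn|-2\sqrt{\alpha(1-\alpha)}}{1-2\sqrt{\alpha(1-\alpha)}}\right\}, \label{eq:two}
\end{equation}
which interpolates between USD and MED. We will see that Eq.~(\ref{eq:two}) is an upper bound for every qubit ensemble.

\section{Maximum confidence measurement}
\label{sec:mcm}

Let $\{q_x,\rho_x\}_{x=0}^{N-1}$ be an ensemble with priors $q_x>0$ and average state $\rho=\sum_x q_x\rho_x$. We work on the support of $\rho$, whose dimension is $d\geq2$, and write
\begin{equation}
\rho=\sum_{j=1}^d\lambda_j\ketbra{j},\qquad 0<\lambda_1\leq\dots\leq\lambda_d .
\end{equation}
A measurement has conclusive elements $M_x\geq0$ and an inconclusive element $M_\phi=\I-\sum_xM_x\geq0$. The confidence of outcome $x$ is $q_x\tr[\rho_xM_x]/\tr[\rho M_x]$. Following Ref.~\cite{croke2006}, we set
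\begin{equation}
E_x=\rho^{-1/2}q_x\rho_x\rho^{-1/2},\quad F_x=\rho^{1/2}M_x\rho^{1/2}. \label{eq:trans}
\end{equation}
The confidence becomes $\tr[E_xF_x]/\tr F_x$, so its maximum $C_x$ is the largest eigenvalue of $E_x$. Note that $\sum_xE_x=\I$. Conversely, any nonzero operators $E_x\geq0$ that sum to $\I$ define an ensemble with average $\rho$, and $\rho_x$ has the same rank as $E_x$.

For $0<\alpha\leq1$, let $Q_\alpha$ be the least inconclusive rate of a measurement in which each conclusive outcome $x$ has confidence at least $\alpha C_x$. It is given by the semidefinite program (SDP)
\begin{align}
1-Q_\alpha=\max\quad&\textstyle\sum_x\tr F_x \label{eq:primal}\\
\text{subject to}\quad&F_x\geq0,\quad \textstyle\sum_xF_x\leq\rho,\nonumber\\
&\tr[(E_x-\alpha C_x\I)F_x]\geq0 .\nonumber
\end{align}
We write $Q=Q_1$, and call a measurement attaining $Q$ an optimal MCM.

We adopt two conventions. As in Refs.~\cite{herzog2009,herzog2012,lee2022}, some $M_x$ may vanish. Requiring all of them to be nonzero would not change the infimum, since one can mix in an arbitrarily small amount of the measurement in Eq.~(\ref{eq:explicit}) below. We also assume that $\rho_x\neq\rho$ for all $x$, so that no $E_x$ is a multiple of $\I$. Otherwise $M_x=\I$ is an MCM, and $Q_\alpha=0$.

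\section{Optimal MCM for qubit states}
\label{sec:qubit}

In this section, $d=2$. We first write down the dual of the problem of choosing the weights. We then read it as a construction on the Bloch sphere, and extract the measurement in closed form.

\subsection{Convex optimization}

Let $\vn$ and $\vn_x$ be the Bloch vectors of $\rho$ and $\rho_x$, so that $|\vn|<1$. The construction of Ref.~\cite{lee2022} extends the segment from $\vn_x$ to $\vn$ until it meets the sphere, at the \emph{complementary state}
\begin{equation}
\vs_x=\vn+t_x(\vn-\vn_x),\qquad t_x>0,\quad|\vs_x|=1. \label{eq:comp}
\end{equation}
Then $C_x=q_x(1+1/t_x)$, and the MCMs are exactly the measurements with
\begin{equation}
M_x=a_x\Pi_x,\quad \Pi_x=\tfrac12(\I-\vs_x\cdot\vsig),\quad a_x\geq0,
\end{equation}
where $\vsig$ is the vector of Pauli matrices. Let
\begin{equation}
\eta_x=\tr[\rho\Pi_x]=\tfrac12(1-\vn\cdot\vs_x)>0 .
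\end{equation}
The task is to maximise $\sum_xa_x\eta_x$ subject to $\sum_xa_x\Pi_x\leq\I$.

Since $\rho>0$, we have $Q=0$ only if $M_\phi=0$ is possible, that is, $\sum_xa_x=2$ and $\sum_xa_x\vs_x=0$. Hence $Q=0$ exactly when the origin lies in the convex hull of the $\vs_x$, the situation noted in Ref.~\cite{lee2022}. The weights are then twice the convex coefficients of the origin, and four outcomes suffice by Carath\'eodory's theorem.

In general, small positive weights are strictly feasible. Strong duality \cite{boyd} gives
\begin{align}
1-Q=\min\quad&\tr K \label{eq:dualq}\\
\text{subject to}\quad&K\geq0,\quad\tr[K\Pi_x]\geq\eta_x\ \ \forall x,\nonumber
\end{align}
with the minimum attained. This is the qubit case of the dual problem in Ref.~\cite{herzog2012}. The duality gap is the sum of the non-negative terms $\tr[KM_\phi]$ and $a_x(\tr[K\Pi_x]-\eta_x)$. Every optimal pair therefore satisfies
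\begin{equation}
\tr[KM_\phi]=0,\qquad a_x(\tr[K\Pi_x]-\eta_x)=0. \label{eq:cs}
\end{equation}

\subsection{Geometry of the inconclusive outcome}
\label{sec:geometry}

Think of the Bloch sphere as opaque. A point $\vs$ on it is visible from a point $\vv$ when $\vv\cdot\vs\geq1$. We call $\vv$ a \emph{viewpoint} if all complementary states are visible from it, and write
\begin{equation}
V=\{\vv\in\mathbb{R}^3:\ \vv\cdot\vs_x\geq1\ \ \forall x\}.
\end{equation}

For $|\vv|\geq1$, extend the segment from $\vv$ to $\vn$ until it leaves the sphere, at $\vw$. Then
\begin{equation}
\vn=\mu\vv+(1-\mu)\vw,\qquad \mu=\mu(\vv)=\frac{|\vn-\vw|}{|\vv-\vw|}\in(0,1). \label{eq:chord}
\end{equation}
Squaring $|\vn-\mu\vv|=1-\mu$ gives
\begin{equation}
(|\vv|^2-1)\mu^2+2(1-\vn\cdot\vv)\mu=1-|\vn|^2 .
\end{equation}
Its only positive root is
\begin{align}
\mu(\vv)&=\frac{1-|\vn|^2}{1-\vn\cdot\vv+\Delta}, \label{eq:mu}\\
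\Delta&=\sqrt{(1-\vn\cdot\vv)^2+(1-|\vn|^2)(|\vv|^2-1)}>0.\nonumber
\end{align}
Let $W=(\I+\vv\cdot\vsig)/2$. For $m\geq0$, the operator $\rho-mW$ is positive semidefinite when $|\vn-m\vv|\leq1-m$, which holds exactly for $m\leq\mu(\vv)$. Moreover, $\vv\in V$ is equivalent to $\tr[W\Pi_x]\leq0$ for all $x$.

It follows that, for $\vv\in V$, the operator $K=\rho-\mu(\vv)W$ is feasible in Eq.~(\ref{eq:dualq}). Its trace is $1-\mu(\vv)$, so
\begin{equation}
Q\geq\mu(\vv)\qquad\text{for every }\vv\in V. \label{eq:lower}
\end{equation}
Conversely, let $Q>0$ and let $K$ be optimal. Then $W=(\rho-K)/Q$ has unit trace and satisfies $\tr[W\Pi_x]\leq0$, so its Bloch vector $\vv$ lies in $V$. Since $\rho-QW=K\geq0$, we have $\mu(\vv)\geq Q$. Thus $V$ is nonempty exactly when $Q>0$, and in that case $Q$ is the maximum of $\mu$ over $V$.

Let $\vv$ be a maximiser. The corresponding optimal operator is $K=(1-Q)(\I+\vw\cdot\vsig)/2$. By Eq.~(\ref{eq:cs}), every optimal MCM satisfies
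\begin{equation}
M_\phi=\tfrac{a_\phi}{2}(\I-\vw\cdot\vsig),\qquad \vv\cdot\vs_x=1\ \text{ if }a_x>0, \label{eq:horizon}
\end{equation}
where $a_\phi=2Q/(1-\vn\cdot\vw)$. Any one optimal MCM thus determines $\vw$, and hence $\vv$, so the maximiser is unique. The inconclusive element is orthogonal to $\vw$, just as $M_x$ is orthogonal to $\vs_x$. The complementary states of all detected states lie on the horizon seen from $\vv$.

\subsection{The optimal weights}
\label{sec:weights}

Suppose that $Q>0$, and take an optimal MCM. By Carath\'eodory's theorem for cones, $\sum_xa_x\vs_x$ is a positive combination of a linearly independent subset of those $\vs_x$ with $a_x>0$. All these vectors satisfy $\vv\cdot\vs_x=1$, so the new coefficients also have the same sum as the old ones. They therefore give the same operator $\sum_xM_x$. Hence some optimal MCM has positive weights exactly on a set $T$ for which $\{\vs_x\}_{x\in T}$ is linearly independent. There are three cases.

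\emph{One outcome.} For $T=\{x\}$, the best weight and its inconclusive rate are
\begin{equation}
a_x=1,\qquad Q_T=1-\eta_x. \label{eq:one}
\end{equation}

\emph{Two outcomes.} For $T=\{x,y\}$, define $c\in(0,1)$ by $c^2=\tr[\Pi_x\Pi_y]=(1+\vs_x\cdot\vs_y)/2$. By Eq.~(\ref{eq:horizon}), $\det M_\phi=0$, which reads
\begin{equation}
[1-(1-c^2)a_x][1-(1-c^2)a_y]=c^2 .
\end{equation}
Since $0\leq a_x,a_y\leq1$, the two factors equal $ck$ and $c/k$ for some $k\in[c,1/c]$. Every such $k$ gives a measurement, because $M_\phi$ then has zero determinant and non-negative trace. Its conclusive rate is
\begin{equation}
\frac{\eta_x+\eta_y-c(k\eta_x+\eta_y/k)}{1-c^2}.
\end{equation}
Both weights are positive only in the interior of the interval. The optimum is therefore at the stationary point $k=\sqrt{\eta_y/\eta_x}$, so that
\begin{align}
a_x&=\frac{1-c\sqrt{\eta_y/\eta_x}}{1-c^2},\quad a_y=\frac{1-c\sqrt{\eta_x/\eta_y}}{1-c^2},\nonumber\\
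Q_T&=1-\frac{\eta_x+\eta_y-2c\sqrt{\eta_x\eta_y}}{1-c^2}. \label{eq:pair}
\end{align}
These weights define a measurement whenever they are non-negative. For $N=2$, Eqs.~(\ref{eq:one}) and (\ref{eq:pair}) are the solution of Ref.~\cite{herzog2009} in different variables.

\emph{Three outcomes.} For $T=\{x,y,z\}$, the three conditions in Eq.~(\ref{eq:horizon}) fix the viewpoint,
\begin{equation}
\vv=\frac{\vs_x\times\vs_y+\vs_y\times\vs_z+\vs_z\times\vs_x}{\vs_x\cdot(\vs_y\times\vs_z)}. \label{eq:vertex}
\end{equation}
With $M_\phi=a_\phi(\I-\vw\cdot\vsig)/2$, the completeness relation reads
\begin{equation}
\sum_{i\in T}a_i+a_\phi=2,\qquad\sum_{i\in T}a_i\vs_i+a_\phi\vw=0. \label{eq:complete}
\end{equation}
The scalar product of the second equation with $\vv$ is $\sum_ia_i=-a_\phi\,\vv\cdot\vw$. Given the second equation, the first is thus equivalent to $a_\phi(1-\vv\cdot\vw)=2$. From Eqs.~(\ref{eq:chord}) and (\ref{eq:mu}),
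\begin{equation}
(1-\mu)(1-\vv\cdot\vw)=1-\vn\cdot\vv+\mu(|\vv|^2-1)=\Delta .
\end{equation}
Hence Eq.~(\ref{eq:complete}) is equivalent to $a_\phi=2(1-\mu)/\Delta>0$ together with
\begin{equation}
\sum_{i\in T}a_i\vs_i=\frac{2}{\Delta}(\mu\vv-\vn). \label{eq:cone}
\end{equation}
Any non-negative solution of Eq.~(\ref{eq:cone}) is therefore an MCM. Its inconclusive rate is $\mu$, because $\tr[(\rho-\mu W)M_\phi]=0$ and $\tr[WM_\phi]=\tr W=1$. Solving the linear system gives
\begin{equation}
a_x=\frac{2(\mu\vv-\vn)\cdot(\vs_y\times\vs_z)}{\Delta\ \vs_x\cdot(\vs_y\times\vs_z)},\qquad Q_T=\mu(\vv), \label{eq:triple}
\end{equation}
with $a_y$ and $a_z$ obtained by cyclic permutation.

Call a nonempty set $T$ \emph{valid} if $\{\vs_x\}_{x\in T}$ is linearly independent and its weights in Eq.~(\ref{eq:one}), (\ref{eq:pair}) or (\ref{eq:triple}) are non-negative. We have shown that every valid set gives an MCM with rate $Q_T$, and that one of them is optimal. This proves the following.

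\medskip
\noindent\textbf{Theorem 1.} \textit{Consider any qubit ensemble. If the origin lies in the convex hull of the complementary states $\vs_x$, then $Q=0$. Otherwise,}
\begin{equation}
Q=\max_{\vv\in V}\mu(\vv)=\min_{T\ \mathrm{valid}}Q_T>0, \label{eq:thm1}
\end{equation}
\textit{with $\mu$ given by Eq.~(\ref{eq:mu}) and $Q_T$ by Eqs.~(\ref{eq:one}), (\ref{eq:pair}) and (\ref{eq:triple}). The weights of a minimising set $T$ form an optimal MCM with at most three conclusive outcomes. The best viewpoint is unique, and all optimal MCMs share the inconclusive element in Eq.~(\ref{eq:horizon}).}
\medskip

We add three remarks. Firstly, the derivation used only that the $\vs_x$ are unit vectors. Theorem~1 therefore also applies when only a subset of the states is to be identified. It likewise solves unambiguous exclusion \cite{bandyopadhyay2014} for arbitrary pure qubit states $\vs_x$ with average $\vn$. For group-generated ensembles, that task was solved in Ref.~\cite{diebra2025}.

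Secondly, the geometric formula extends to $\alpha<1$. The projectors $(\I-\vs\cdot\vsig)/2$ allowed for outcome $x$ now form the spherical cap
\begin{equation}
q_x(1-\vn_x\cdot\vs)\geq\alpha C_x(1-\vn\cdot\vs).
\end{equation}
Every allowed $M_x$ is a non-negative combination of them, since a ball cut by a half-space is the convex hull of its cap. The argument leading to $Q=\max_V\mu$ applies unchanged, with $K=\rho^{1/2}Z\rho^{1/2}$ taken from Eq.~(\ref{eq:dual}) below. Thus $Q_\alpha$ is the maximum of $\mu(\vv)$ over the points from which all the caps are entirely visible, and is zero if there is no such point.

Thirdly, one need not try all triples. Let $f(T)$ be the value of Eq.~(\ref{eq:dualq}) with only the constraints $x\in T$. The function $f$ is monotone and at most $1$. Its minimiser $K$ is unique whenever $f(T)<1$. Consequently, if $T\subset T'$ and $f(T)=f(T')$, any constraint that raises $f(T')$ also raises $f(T)$. Every $T$ has a subset of at most four elements with the same value. These properties define an LP-type problem of bounded dimension, which the algorithm of Ref.~\cite{msw1996} solves with an expected $O(N)$ evaluations on sets of bounded size. A linear running time is also known for qubit MED \cite{deconinck2010}.

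\section{MCM in arbitrary dimension}
\label{sec:qudit}

We now ask how large the inconclusive rate can be when only the average state is fixed. Throughout this section, $r$ is an integer with $1\leq r\leq d-1$. For $r<d-1$, let $\mathcal{E}_r(\rho)$ be the set of ensembles with average $\rho$ whose states all have rank at most $r$. For $r=d-1$, let it be the set of \emph{all} ensembles with average $\rho$. The number of states is arbitrary.

\subsection{An explicit measurement}

Let $b_x<C_x$ be the least eigenvalue of $E_x$, and let $\ket{u_x}$ be a unit eigenvector with eigenvalue $C_x$. The operator $E_x-b_x\I$ is positive semidefinite and singular, and it equals $E_x$ when $\rho_x$ is singular. For an ensemble in $\mathcal{E}_r(\rho)$, its rank is therefore at most $r$. Also,
\begin{equation}
\sum_x(E_x-b_x\I)=\beta\I,\qquad\beta=1-\sum_xb_x>0. \label{eq:beta}
\end{equation}
Define
\begin{equation}
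M_x=\frac{\lambda_1(C_x-b_x)}{\beta}\,\rho^{-1/2}\ketbra{u_x}\rho^{-1/2}. \label{eq:explicit}
\end{equation}
Since $(C_x-b_x)\ketbra{u_x}\leq E_x-b_x\I$, we have $\sum_xF_x\leq\lambda_1\I\leq\rho$. This is thus an MCM, and none of its conclusive elements vanishes. The trace of Eq.~(\ref{eq:beta}) gives $d\beta\leq r\sum_x(C_x-b_x)$, so that
\begin{equation}
1-Q\geq\sum_x\tr F_x\geq\frac{d\lambda_1}{r}. \label{eq:bound1}
\end{equation}

\subsection{The hardest ensembles}
\label{sec:hard}

To show that Eq.~(\ref{eq:bound1}) is optimal, we need an elementary fact. Let $\ket{u}$ and $\ket{\varphi}$ be unit vectors with $p=|\langle\varphi|u\rangle|^2$, and let $0<\gamma<1$ and $\nu\geq0$. For $A>0$, the inequality $\ketbra{u}\leq A$ is equivalent to $\bra{u}A^{-1}\ket{u}\leq1$. For $A=\gamma\I+\nu\ketbra{\varphi}$, this reads $p/(\gamma+\nu)+(1-p)/\gamma\leq1$. Hence
\begin{align}
&\ketbra{u}\leq\gamma\I+\nu\ketbra{\varphi}\nonumber\\
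&\qquad\Longleftrightarrow\quad\nu(p-1+\gamma)\geq\gamma(1-\gamma). \label{eq:fact}
\end{align}
We also introduce
\begin{equation}
p_\gamma=\frac{1+(r-1)\gamma}{d},\qquad\alpha_0=\frac{d-1}{d+r-1},
\end{equation}
noting that $p_\gamma-1+\gamma>0$ exactly when $\gamma>\alpha_0$. Finally, let
\begin{align}
g_\alpha(\gamma)&=\frac{(\alpha-\gamma)(p_\gamma-1+\gamma)}{\gamma(1-\gamma)}\nonumber\\
&=\frac1d\left[d+r-1-\frac{(d-1)\alpha}{\gamma}-\frac{r(1-\alpha)}{1-\gamma}\right]. \label{eq:g}
\end{align}

Fix $\alpha_0<\gamma<\alpha\leq1$. Let $\ket{\chi_0},\dots,\ket{\chi_{d-2}}$ be the Fourier basis of the span of $\ket{2},\dots,\ket{d}$, so that $|\langle j|\chi_k\rangle|^2=1/(d-1)$ for $j\geq2$. Put
\begin{align}
\ket{u}&=\sqrt{p_\gamma}\,\ket{1}+\sqrt{1-p_\gamma}\,\ket{\chi_0},\nonumber\\
E&=\ketbra{u}+\gamma\sum_{k=1}^{r-1}\ketbra{\chi_k}.
\end{align}
The operator $E$ has rank $r$ and largest eigenvalue $1$. All its diagonal entries equal $p_\gamma$, because $1-p_\gamma+(r-1)\gamma=(d-1)p_\gamma$. With $U=\sum_je^{2\pi ij/d}\ketbra{j}$, the operators
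\begin{equation}
E_x=\frac{U^xEU^{-x}}{d\,p_\gamma},\qquad x=0,\dots,d-1, \label{eq:hard}
\end{equation}
therefore sum to $\I$. They define $d$ equiprobable, geometrically uniform states of rank $r$ with average $\rho$.

Take $\nu=\gamma(1-\gamma)/(p_\gamma-1+\gamma)$. Then $E\leq\gamma\I+\nu\ketbra{1}$. Indeed, both sides are block diagonal with respect to the plane spanned by $\ket{1}$ and $\ket{\chi_0}$. On this plane the inequality is Eq.~(\ref{eq:fact}), and on its orthogonal complement $E\leq\gamma\I$. The same bound holds for $U^xEU^{-x}$. Any feasible point of Eq.~(\ref{eq:primal}) thus obeys
\begin{equation}
\alpha\,\tr F_x\leq\gamma\,\tr F_x+\nu\bra{1}F_x\ket{1}.
\end{equation}
Summing over $x$ and using $\sum_x\bra{1}F_x\ket{1}\leq\lambda_1$, we find that this ensemble has
\begin{equation}
1-Q_\alpha\leq\frac{\nu\lambda_1}{\alpha-\gamma}=\frac{\lambda_1}{g_\alpha(\gamma)}. \label{eq:hardbound}
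\end{equation}
For $\alpha=1$, we have $g_1(\gamma)\to r/d$ as $\gamma\to1$. Together with Eq.~(\ref{eq:bound1}), this proves the following.

\medskip
\noindent\textbf{Theorem 2.} \textit{For every full-rank state $\rho$ in dimension $d\geq2$ and every $1\leq r\leq d-1$,}
\begin{equation}
\sup_{\mathcal{E}_r(\rho)}Q=1-\frac{d\lambda_1}{r}. \label{eq:thm2}
\end{equation}
\textit{For each ensemble in $\mathcal{E}_r(\rho)$, the MCM in Eq.~(\ref{eq:explicit}) has an inconclusive rate no larger than this value.}
\medskip

For $r=1$, Eq.~(\ref{eq:thm2}) is the rate $1-d\lambda_1$ known for symmetric pure states \cite{jimenez2011,herzog2012,honeycutt2026}, and Eq.~(\ref{eq:explicit}) reduces to the measurement used there. Mixed states can lower the conclusive rate by a further factor of up to $d-1$, and by no more. For instance, when $\rho=\I/d$, pure states always have $Q=0$, whereas mixed states can have $Q$ arbitrarily close to $(d-2)/(d-1)$.

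\subsection{Trading confidence for conclusive outcomes}

Let now $\alpha_0<\alpha<1$. By the Cauchy--Schwarz inequality, $A/\gamma+B/(1-\gamma)\geq(\sqrt A+\sqrt B)^2$ for $A,B>0$. Equation~(\ref{eq:g}) then shows that the maximum of $g_\alpha$ on $(0,1)$ is
\begin{equation}
\kappa=\frac1d\left(\sqrt{r\alpha}-\sqrt{(d-1)(1-\alpha)}\right)^2, \label{eq:kappa}
\end{equation}
attained at
\begin{equation}
\gamma_*=\frac{\sqrt{(d-1)\alpha}}{\sqrt{(d-1)\alpha}+\sqrt{r(1-\alpha)}}.
\end{equation}
Here $\kappa>0$, since $\alpha>\alpha_0$. As $g_\alpha$ is positive only on $(\alpha_0,\alpha)$, the point $\gamma_*$ lies in that interval. By Eq.~(\ref{eq:hardbound}), some ensemble in $\mathcal{E}_r(\rho)$ therefore has $1-Q_\alpha\leq\lambda_1/\kappa$.

We next derive a lower bound for an arbitrary ensemble in $\mathcal{E}_r(\rho)$. Since $\alpha<1$, the operators $F_x=\delta(\ketbra{u_x}+\delta\I)$ are strictly feasible in Eq.~(\ref{eq:primal}) for small $\delta>0$. Strong duality gives
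\begin{align}
1-Q_\alpha=\min\quad&\tr[\rho Z] \label{eq:dual}\\
\text{subject to}\quad&Z\geq0,\quad\tau_x\geq0,\nonumber\\
&Z-\I\geq\tau_x(E_x-\alpha C_x\I)\ \ \forall x.\nonumber
\end{align}
Let $Z$ be optimal, let $\zeta_1\geq\zeta_2$ be its two largest eigenvalues, and let $\ket{\varphi}$ be a unit eigenvector for $\zeta_1$. We claim that
\begin{equation}
\kappa(\zeta_1-\zeta_2)+\zeta_2\geq1. \label{eq:claim}
\end{equation}
This is clear if $\zeta_2\geq1$, so assume that $\zeta_2<1$.

Both $\bra{\varphi}E_x\ket{\varphi}$ and $\tr E_x/d$ sum to $1$ over $x$. Hence there is an $x$ for which the former is at most the latter. For this $x$, let $E=(E_x-b_x\I)/(C_x-b_x)$. Then $E$ has rank at most $r$ and largest eigenvalue $1$, and
\begin{equation}
\ketbra{u_x}\leq E,\qquad\bra{\varphi}E\ket{\varphi}\leq\frac{\tr E}{d}. \label{eq:avg}
\end{equation}
Moreover, $E_x-\alpha C_x\I\geq(C_x-b_x)(E-\alpha\I)$, the difference being $(1-\alpha)b_x\I$. With $\tau=\tau_x(C_x-b_x)$, the dual constraint yields
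\begin{equation}
\tau(E-\alpha\I)\leq Z-\I\leq(\zeta_2-1)\I+(\zeta_1-\zeta_2)\ketbra{\varphi}.
\end{equation}
The right-hand side has a negative eigenvalue, so $\tau>0$. We obtain
\begin{gather}
E\leq\gamma\I+\nu\ketbra{\varphi}, \label{eq:dom}\\
\gamma=\alpha-\frac{1-\zeta_2}{\tau}<\alpha,\qquad\nu=\frac{\zeta_1-\zeta_2}{\tau}.\nonumber
\end{gather}
Evaluating Eq.~(\ref{eq:dom}) on a vector orthogonal to $\ket{\varphi}$ gives $\gamma\geq0$. If $\gamma=0$, then $E=\ketbra{\varphi}$, which contradicts Eq.~(\ref{eq:avg}). Thus $0<\gamma<\alpha$.

By Eq.~(\ref{eq:dom}) and the min-max principle, the second largest eigenvalue of $E$ is at most $\gamma$. Hence $\tr E\leq1+(r-1)\gamma$, and Eq.~(\ref{eq:avg}) gives $|\langle\varphi|u_x\rangle|^2\leq p_\gamma$. Applying Eq.~(\ref{eq:fact}) to $\ket{u_x}$, we find
\begin{equation}
\nu(p_\gamma-1+\gamma)\geq\gamma(1-\gamma).
\end{equation}
Multiplication by $(\alpha-\gamma)/[\gamma(1-\gamma)]$ turns this into
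\begin{equation}
\alpha-\gamma\leq\nu\,g_\alpha(\gamma)\leq\nu\kappa .
\end{equation}
Multiplying by $\tau$ gives the claim in Eq.~(\ref{eq:claim}).

Finally, $\tr[\rho Z]$ is at least the sum of products of the eigenvalues of $\rho$ and $Z$ taken in opposite orders. Therefore
\begin{align}
\tr[\rho Z]&\geq\lambda_1\zeta_1+\lambda_2\zeta_2\nonumber\\
&=\frac{\lambda_1}{\kappa}\,\kappa(\zeta_1-\zeta_2)+(\lambda_1+\lambda_2)\zeta_2\nonumber\\
&\geq\min\{\lambda_1/\kappa,\ \lambda_1+\lambda_2\}.
\end{align}
We have established the following.

\medskip
\noindent\textbf{Theorem 3.} \textit{Let $(d-1)/(d+r-1)<\alpha<1$, and let $\kappa$ be given by Eq.~(\ref{eq:kappa}). Every ensemble in $\mathcal{E}_r(\rho)$ satisfies}
\begin{equation}
1-Q_\alpha\geq\min\{\lambda_1/\kappa,\ \lambda_1+\lambda_2\}. \label{eq:thm3}
\end{equation}
\textit{If $\lambda_1/\kappa\leq\lambda_1+\lambda_2$, equality holds for the ensemble in Eq.~(\ref{eq:hard}) with $\gamma=\gamma_*$.}
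\medskip

For unrestricted ensembles, $r=d-1$ and
\begin{equation}
\kappa=\frac{d-1}{d}\left(1-2\sqrt{\alpha(1-\alpha)}\right).
\end{equation}
The bound is exact for every $\rho$ once $\kappa\geq1/2$, which for $d\geq3$ holds on an interval ending at $\alpha=1$.

The term $\lambda_1+\lambda_2$ cannot be improved much for unrestricted ensembles either. Consider the two states defined by
\begin{equation}
E_0=\tfrac12(\I+\ketbra{1}-\ketbra{2}),\qquad E_1=\I-E_0 .
\end{equation}
The confidence constraints imply $(2\alpha-1)\tr F_0\leq\bra{1}F_0\ket{1}$ and $(2\alpha-1)\tr F_1\leq\bra{2}F_1\ket{2}$. Hence $1-Q_\alpha\leq(\lambda_1+\lambda_2)/(2\alpha-1)$. For $r=d-1$, Eq.~(\ref{eq:thm3}) is thus always within a factor $1/(2\alpha-1)$ of the true worst case.

\section{Various qubit states}
\label{sec:examples}

We now return to qubits. We first identify the ensembles with the largest inconclusive rate, and then apply Theorem~1 to ensembles without symmetry.

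\subsection{States with the largest inconclusive rate}

For $d=2$ we have $r=1$, $2\lambda_1=1-|\vn|$ and $\lambda_1+\lambda_2=1$. Theorems~2 and 3 then state that $Q_\alpha$ is at most the value in Eq.~(\ref{eq:two}), for every ensemble and every $\alpha>1/2$. The ensemble in Eq.~(\ref{eq:hard}) consists of two equiprobable pure states, which attain this value. They are therefore the hardest qubit ensemble at every level of confidence. In particular, every qubit ensemble has a measurement without inconclusive outcomes in which each guess has at least the fraction
\begin{equation}
\alpha=\tfrac12\Big(1+\sqrt{1-|\vn|^2}\Big)
\end{equation}
of its maximum confidence.

At $\alpha=1$, the bound is $Q\leq|\vn|$, and we can find all cases of equality. Let $\vn\neq0$. For qubits, the MCM in Eq.~(\ref{eq:explicit}) has $\sum_xF_x=\lambda_1\I$. Its inconclusive element is $\I-\lambda_1\rho^{-1}$, and its inconclusive rate is $|\vn|$. If $Q=|\vn|$, this measurement is optimal. Then Eq.~(\ref{eq:horizon}) gives $\vw=-\vn/|\vn|$, and Eq.~(\ref{eq:chord}) gives $\vv=\vn/|\vn|^2$. All weights are positive, so $\vn\cdot\vs_x=|\vn|^2$ for every $x$. Conversely, under this condition $\vn/|\vn|^2$ is a viewpoint with $\mu=|\vn|$. By Eq.~(\ref{eq:comp}), the condition is equivalent to $\vn\cdot\vn_x=|\vn|^2$. For $\vn=0$, both this condition and $Q=|\vn|$ hold automatically.

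\medskip
\noindent\textbf{Corollary.} \textit{Every qubit ensemble satisfies $Q\leq|\vn|$. Equality holds if and only if $\tr[\rho\rho_x]=\tr[\rho^2]$ for all $x$.}
\medskip

The rates $p|\langle\psi_0|\psi_1\rangle|$, $|\cos\theta|$ and $0$, found in Ref.~\cite{lee2022} for two noisy states, geometrically uniform states and tetrahedron states, all equal $|\vn|$. The corollary shows that this value requires only equal overlaps with $\rho$, and no symmetry.

\subsection{Coplanar states}

Suppose that all the states lie in a plane $\hat e\cdot\vn_x=h$, where $|\hat e|=1$ and $0<h<1$. This includes any three states whose plane misses the origin. The vectors $\vn$ and $\vs_x$ lie in the same plane, so $\vv=\hat e/h$ is a viewpoint with $\vv\cdot\vn=1$. Equations~(\ref{eq:mu}) and (\ref{eq:lower}) give
\begin{equation}
Q\geq\mu=h\sqrt{\frac{1-|\vn|^2}{1-h^2}}. \label{eq:plane}
\end{equation}
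The derivation of Eq.~(\ref{eq:cone}) used only $\vv\cdot\vs_i=1$, and holds for any number of outcomes. Equality in Eq.~(\ref{eq:plane}) therefore holds exactly when $\mu\vv-\vn$ is a non-negative combination of the $\vs_x$.

As an example, take the $+1$ eigenstates of the three Pauli matrices, with arbitrary priors. Then $\vn=(q_0,q_1,q_2)$ and $\vv=(1,1,1)$, so that
\begin{equation}
\mu=\sqrt{q_0q_1+q_1q_2+q_2q_0},\qquad\Delta=2\mu .
\end{equation}
For pure states, the intersecting chords theorem gives $t_x=(1-|\vn|^2)/|\vn-\vn_x|^2$, which here equals $\mu^2/(1-q_x-\mu^2)$. The weights
\begin{equation}
a_x=\frac{(2-\mu)q_x-\mu^2}{\mu^2\,t_x}
\end{equation}
sum to $3-1/\mu$, and substitution shows that they solve Eq.~(\ref{eq:cone}). Hence $Q=\sqrt{q_0q_1+q_1q_2+q_2q_0}$ if and only if every prior is at least $\mu^2/(2-\mu)$. Otherwise the optimal MCM has at most two conclusive outcomes. For the priors $(1/2,1/4,1/4)$, all three states are detected and $Q=\sqrt5/4$.

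\subsection{Asymmetric states}

Section~V\,D of Ref.~\cite{lee2022} considers three equiprobable pure states, obtained by tilting one member of a trine:
\begin{equation}
\vn_0=(\sin\theta,0,\cos\theta),\quad\vn_{1,2}=(\pm\tfrac{\sqrt3}{2},0,-\tfrac12).
\end{equation}
It is noted there that inconclusive outcomes can be avoided. This holds for small tilts, but not for every $\theta$. At $\theta=\pi/2$, we have $\vn=(1,0,-1)/3$ and
\begin{align}
\vs_0&=-\tfrac15(3,0,4),\nonumber\\
\vs_{1,2}&=\tfrac1{74}(-1\mp42\sqrt3,\ 0,\ -6\pm7\sqrt3).
\end{align}
For $T=\{1,2\}$, one finds $c^2=1/148$ and $\eta_{1,2}=(217\pm49\sqrt3)/444$. This set is valid, and Eq.~(\ref{eq:pair}) gives $Q_T=(1+\sqrt{22})/63$.

To certify optimality, take $\vv=(-2,0,-12)$. It satisfies $\vv\cdot\vs_{1,2}=1$ and $\vv\cdot\vs_0=54/5$, so it is a viewpoint. Here $1-\vn\cdot\vv=-7/3$ and $\Delta=7\sqrt{22}/3$, and Eq.~(\ref{eq:mu}) gives the same number. Therefore
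\begin{equation}
Q=\frac{1+\sqrt{22}}{63}.
\end{equation}
Since $\vs_0$ is not on the horizon of $\vv$, no optimal MCM detects the tilted state.

\section{Conclusion}
\label{sec:con}

We have found the MCM with the least inconclusive rate for every ensemble of qubit states. The chord construction that gives the conclusive directions also gives the inconclusive element and its rate, once the chord is drawn from the best point that sees all complementary states. The weights follow in closed form. In arbitrary dimension, we have determined the worst inconclusive rate for every average state and every bound on the rank, and have given an explicit MCM that never exceeds it.

We have also bounded the rate when the confidence may fall below its maximum. For qubits, this gives the whole worst-case trade-off. For $d\geq3$ and $\alpha<1$, it is exact when $\alpha>\alpha_0$ and $\lambda_1/\kappa\leq\lambda_1+\lambda_2$. We have not determined the exact worst case outside that range.

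\end{document}
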